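\documentclass[aps,prl,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\lead}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title{Spin-thermodynamics of trapped spin-1 atoms in the presence of a thermal cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yao, and Bao treated cold spin-1 atoms of fixed magnetization $M$ as a
pure spin-system below a temperature $T_3\le\hbar\omega/3k_B$, which is set by
a gap to the spatial modes. We prove that this gap is not needed. For a trapped
gas with mean-field interactions and a weak spin coupling $c$, the exact Gibbs
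state reduces to a pure-spin Gibbs state in each SU(3) multiplet, with an
explicit error in relative entropy. This holds up to any fixed fraction of the
condensation temperature at fixed $M$, which is of order
$N^{1/3}\hbar\omega/k_B$. The spin energy and the spin entropy deficit are
those of a pure spin-system of $N_0$ condensed atoms, up to $o(k_BT)$ and
$o(k_B)$. For antiferromagnetic atoms with small $M$ it suffices, up to
logarithms, that $cN\ll\hbar\omega$, whereas the gap requires
$cN^2\lesssim\hbar\omega$. We also prove the optimal form of the numerically
observed bound $U/k_BT<3/2$. The best constant is $1$ for $c>0$ and lies
between $1.185$ and $1.2$ for $c<0$.
\end{abstract}

\maketitle

Much of the theory of spin-1 condensates rests on the single-mode
approximation, in which all atoms share one orbital and only their spins remain
dynamical \cite{law,hoyip,yi}. It predicts the fragmented states that have been
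observed in sodium \cite{evrard}. Li, Yao, and Bao \cite{lyb} worked out its
thermodynamics at fixed $M$. They found a frozen domain, a $T$-sensitive domain
in which numerically $U/k_BT<3/2$, and a domain of maximum entropy. To justify
the approximation they required the spatial modes to be unpopulated. Thermal
single-mode theory was also developed in Refs.~\cite{desarlo,corre}, where the
common orbital is an assumption. The thermal cloud of a spinor gas has been
treated in ideal-gas and Hartree-Fock theories \cite{isoshima,zhang,kawaguchi}.
Rigorous results at temperatures of order $T_c$ are available for spinless
bosons \cite{dsy,ds}, including a trace-norm approximation of the Gibbs state
of the homogeneous mean-field gas \cite{dnn}. We know of no earlier derivation
of pure-spin thermodynamics from the many-body Hamiltonian at such
temperatures. Our aims are (i) to find the best bound on $U/k_BT$, and (ii) to
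prove that the spin decouples even when a finite fraction of the atoms is
spatially excited.

We take $N$ spin-1 bosons in an isotropic harmonic trap, with $0\le M\le N$.
The units are $\hbar=m=\omega=k_B=1$, and $\beta=1/T$. The pure spin-system has
the $N_{state}$ nondegenerate levels
\begin{equation}
E_S=\frac c2\,[S(S+1)-S_g(S_g+1)],\qquad S=N,N-2,\dots,\quad S\ge M,
\label{pure}
\end{equation}
where $S_g$ labels the lowest one. Here $c>0$ for $^{23}$Na and $c<0$ for
$^{87}$Rb. Let $U$ and $S_E$ be the canonical internal energy and entropy of
these levels, and define
\begin{equation}
\kappa=\sup_{x>0}\kappa(x),\qquad
\kappa(x)=\frac{\int_0^1x(1-s^2)e^{xs^2}ds}{\int_0^1e^{xs^2}ds}.
\end{equation}

\lead{Theorem 1} For all $N$, $M$, and $T$, we have $U<T$ if $c>0$ and
$U<\kappa T$ if $c<0$. Neither constant can be lowered, and
$1.185<\kappa\le1.2$.

\lead{Proof} Summing the power series gives $\kappa(4.41)=1.1850\ldots>1.185$.
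For the upper bound,
\[
\Big[\frac65-\kappa(x)\Big]\int_0^1e^{xs^2}ds
=\sum_{k\ge0}\frac{x^k}{k!\,(2k+1)}\Big[\frac65-\frac{2k}{2k-1}\Big]
\ge\frac65-\frac{4x}{15}-\frac{x^2}{75}
+\frac{x^4}{3780}+\frac{x^5}{14850}+\frac{x^6}{85800}+\frac{x^7}{614250}.
\]
The last four terms are convex in $x^2$. Their tangent at $x^2=16$ shows that
their sum is at least $0.034x^2-1/3$. The right side is therefore at least
$(13-4x+0.31x^2)/15>0$.

Let $0=e_0<\dots<e_n$ be the numbers $\beta E_S$, and let $d_j=e_{j+1}-e_j$.
If $c>0$, the $d_j$ increase, so that
$e_je^{-e_j}\le jd_{j-1}e^{-e_j}\le j(e^{-e_{j-1}}-e^{-e_j})$. Summation by
parts gives $\sum e_je^{-e_j}<\sum e^{-e_j}$, which is $U<T$.

If $c<0$, then $e_j=e(j)$ with $e(t)=2\beta|c|\,t(2t_*-t)$ and
$t_*=N/2+1/4>n$. Put $G(e)=(e-\kappa)e^{-e}$. We must show that
$\sum_jG(e_j)<0$. This is clear if $e_n\le\kappa$, so assume $e_n>\kappa$.
Then $G(e(t))>0$ on $[n,t_*]$, while $\int_0^{t_*}G(e(t))dt\le0$ by the
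definition of $\kappa$. Hence $\int_0^nG(e(t))dt\le0$.

For $j<n$ the weights $b_j=\int_j^{j+1}e^{e_j-e(t)}dt$ increase with $j$ and
are at most $1$. Let $k$ be the last index with $e_k\le\kappa$. Then
$b_kG(e_j)\le b_jG(e_j)$ for every $j<n$, and so
\begin{equation}
b_k\sum_{j=0}^nG(e_j)\le G(e_n)-\sum_{j<n}\int_j^{j+1}[e(t)-e_j]\,e^{-e(t)}dt.
\label{cells}
\end{equation}
We have $e(j+t)-e_j=d_j\xi(t)$, where $\xi=t+\theta t(1-t)$ and
$\theta=2\beta|c|/d_j\le1$. Thus $\int_0^1\xi\,dt\ge1/2$ and
$\int_0^1\xi(1-\xi)dt=1/6-\theta^2/30\ge2/15$. Using
$e^{-e}\ge e^{-e_n}(1+e_n-e)$, we see that the last sum in Eq.~\eqref{cells}
is at least
\[
e^{-e_n}\sum_{j<n}\Big[\frac{d_j}2+\frac{d_j(e_n-e_{j+1})}2+\frac{2d_j^2}{15}\Big]
\ge e^{-e_n}\Big[\frac{e_n}2+\frac{2e_n^2}{15}\Big]>e^{-e_n}(e_n-1)\ge G(e_n).
\]
The first inequality uses $e_n^2=\sum_j[2d_j(e_n-e_{j+1})+d_j^2]$. This proves
$U<\kappa T$.

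For $c<0$, $M=0$, and $N\to\infty$ at fixed $x=\beta|c|N^2/2$, we get
$U/T\to\kappa(x)$. For $c>0$ and $M\to\infty$ at fixed $n$ and $\beta cM$, the
levels become equally spaced. A long ladder with a small spacing has $U/T$
arbitrarily close to $1$. \hfill$\square$

\medskip
We now turn to the spatial modes. The criterion of Ref.~\cite{lyb} is
$T<T_3=E_{gap,2}/3$, where $E_{gap,2}$ separates the top of the band
\eqref{pure} from the first spatial excitation. The center-of-mass mode has
energy $1$. Hence $T_3\le1/3$, and $T_3$ exists only if
$|c|(N^2-M^2)\lesssim1$. To go further we keep all modes:
\begin{equation}
H=\sum_ih_{0,i}+\frac1N\sum_{i<j}v(\br_i-\br_j)
+c_2\sum_{i<j}w(\br_i-\br_j)\,\bff_i\cdot\bff_j+H_B,
\qquad H_B=q\sum_if_{iz}^2 .
\label{H}
\end{equation}
Here $h_0=(-\nabla^2+r^2)/2$, $c_2\ne0$, and $\bff$ is the spin-1 operator. We
assume that $v$ and $w$ are even and nonnegative, with $w(0)>0$, and that
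$v(\br)=\int\hat v(\bk)e^{i\bk\cdot\br}d\bk$ with integrable $\hat v\ge0$, and
likewise for $w$. Gaussians are an example. Both potentials may depend on $N$.
Let $\rho$ be the Gibbs state of $H$ in the $N$-boson sector $S_z=M$. We fix
$\delta\in(0,1)$ and suppose that
\begin{equation}
T\ge\delta,\qquad 3\zeta(3)T^3+M\le(1-\delta)N,\qquad
\int v\le\frac1\delta,\qquad \gamma\equiv|c_2|w(0)N\le1 .
\label{range}
\end{equation}
The second condition says that $T$ stays below
$T_c(M)=[(N-M)/3\zeta(3)]^{1/3}$, the lower condensation temperature of the
ideal gas at fixed $M$ \cite{isoshima}. From now on $N$ is large in terms of
$\delta$. The constants $C$, and those in $\lesssim$ and $O(\cdot)$, depend
only on $\delta$.

The condensate orbital is defined by a Hartree equation. Given a bounded
potential $u$, let $h=h_0+u$ have the normalized ground state $\phi>0$ with
energy $\epsilon_0$. Let $P$ project on $\phi\otimes\mathbb C^3$, and put
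$Q=1-P$. The thermal occupation is $n=Q/(e^{\beta(h-\epsilon_0)}-1)$, with
total density $\varrho_{th}$, and the condensate number is $N_0=N-\tr n$. We
require
\begin{equation}
u=\frac1N\,v*\varrho+\min(c_2,0)\,N_0\,g,\qquad
\varrho=N_0\phi^2+\varrho_{th},\qquad g=w*\phi^2 ,
\label{hartree}
\end{equation}
and we set $c=c_2\int g\phi^2$. For a contact interaction this is the
coefficient $c_2\int\phi^4$ of Ref.~\cite{lyb}. Note that $|c|N\le\gamma$.

\lead{Lemma 1} Equation \eqref{hartree} has a solution for which
\begin{equation}
\|n\|\lesssim T,\qquad \tr n^2\lesssim T^3,\qquad
N_0=N-3\zeta(3)T^3+O(T^2).
\label{nbounds}
\end{equation}
In particular $N_0-M\ge\delta N/2$.

\lead{Proof} Let $\phi_0$ be the ground state of $h_0$. Consider the convex,
weak-$*$ compact set of potentials with $-1\le u\le B$ and
$\int u\phi_0^2\le1+1/\delta$. Since $h_0^{-1/2}$ is compact, the resolvent of
$h$ is norm continuous on this set. The ground state is simple, so the gap of
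$h$ has a positive lower bound depending only on $B$. The eigenvalues of $h$
differ from those of $h_0$ by at most $B+1$. Comparison with the oscillator
sums gives Eq.~\eqref{nbounds}, with constants depending on $B$.

The heat kernel of $h+1$ is at most $(2\pi t)^{-3/2}$. Expanding $n$ in a
geometric series and using the gap, we get $\varrho_{th}\le C_BT^{3/2}=o(N)$.
We also get $\phi^2\le e^{\epsilon_0+1}$, where $\epsilon_0\le5/2+1/\delta$
regardless of $B$. Since $|c_2N_0g|\le1$, the right side of
Eq.~\eqref{hartree} maps the set into itself for a suitable $B=B(\delta)$ and
large $N$. The map is continuous, because $\phi^2$ and $\varrho_{th}$ depend
continuously on $u$ in $L^1$. The Schauder-Tychonoff theorem gives a fixed
point. \hfill$\square$

\medskip
We fix such a solution. To say what ``the spin'' is when many orbitals are
occupied, we use the invariance of the first two terms of Eq.~\eqref{H} under
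SU(3) rotations of all spins. The $N$-boson space is
$\bigoplus_\lambda V_\lambda\otimes\mathcal M_\lambda$ \cite{fulton}. Here
$V_\lambda$ is the SU(3) multiplet with Young diagram
$\lambda_1\ge\lambda_2\ge\lambda_3$ of size $N$, $\dim V_\lambda\le(N+1)^3$,
and $\mathcal M_\lambda$ contains the spatial degrees of freedom.

The spin content of $V_\lambda$ is given by Elliott's rule \cite{elliott}. Let
$p\ge p'$ be the numbers $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ in
decreasing order. There is one band for each $k=p',p'-2,\dots$ with $k\ge0$.
It consists of $S=k,k+1,\dots,k+p$ if $k>0$, and of $S=p,p-2,\dots$ if $k=0$.
Consequently the subspace $V_\lambda^M$ with $S_z=M$ is nonzero exactly when
$\lambda_1-\lambda_3\ge M$, and it then contains $S=M$ or $S=M+1$. The space
used in Eq.~\eqref{pure} is $V_{(N,0,0)}^M$. On $V_\lambda^M$ we define
\begin{equation}
\cE=\frac c2[\bS^2-S_g(S_g+1)]\ge0,\qquad K=\cE+H_B,\qquad
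\sigma_\lambda=\frac{e^{-\beta K}}{\tr e^{-\beta K}},
\end{equation}
where now $S_g=M$ if $c>0$, and $S_g=\lambda_1-\lambda_3$ if $c<0$.

Let $\tau$ be a state supported on diagrams with $V_\lambda^M\neq0$, and let
$\tau_\lambda$ be the partial trace of its $\lambda$ block over $V_\lambda$.
We put
\begin{equation}
\Phi\tau=\bigoplus_\lambda\sigma_\lambda\otimes\tau_\lambda .
\end{equation}
In $\Phi\tau$, once $\lambda$ is given, the spin is in the pure-spin Gibbs
state and is uncorrelated with the spatial motion. Thus decoupling means
$\rho\approx\Phi\rho$. We write $\cS$ for the von Neumann entropy and
$D(\tau\|\tau')=\tr\tau(\ln\tau-\ln\tau')$ for the relative entropy. The small
parameter is
\begin{equation}
\eta=\Lambda\sqrt\gamma+\gamma\sqrt\Lambda\times
\begin{cases}M/\sqrt{NT},&c>0,\\ \sqrt T,&c<0,\end{cases}
\qquad \Lambda=[1+v(0)]\ln N+\frac{|q|N}{T}.
\end{equation}

\lead{Theorem 2} There is $\eta_0(\delta)>0$ such that Eq.~\eqref{range} and
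$\eta\le\eta_0$ imply
\begin{equation}
D(\rho\|\Phi\rho)\lesssim\eta,\qquad \|\rho-\Phi\rho\|_1\lesssim\sqrt\eta .
\end{equation}

\lead{Theorem 3} Let $N\to\infty$ under Eq.~\eqref{range}, with $\delta$
fixed, $q=0$, $\Lambda\le\sqrt N$, and $\eta\ln^2N\to0$. Let $U$, $S_E$, and
$N_{state}$ refer to the pure spin-system \eqref{pure} of $\lfloor N_0\rfloor$
atoms with the same $M$, $c$, and $T$. Define $\Phi_0$ like $\Phi$, but with
the uniform state on $V_\lambda^M$ in place of $\sigma_\lambda$. Then
\begin{equation}
\av{\cE}_\rho=U+o(T),\qquad
\cS(\Phi_0\rho)-\cS(\rho)=\ln N_{state}-S_E+o(1).
\label{thermo}
\end{equation}

\medskip
The second relation gives the entropy deficit, namely the entropy gained by
randomizing the spin within each multiplet. Table~\ref{tab} compares the
conditions. The temperature range in Theorem 3 is the largest possible on the
scale $N^{1/3}$, because above $T_c(M)$ the number $N-3\zeta(3)T^3$ is smaller
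than $M$.

\begin{table}[h]
\caption{Conditions for decoupling at $q=0$, with $v$ and $w$ fixed. Powers of
$\ln N$ are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & temperature & spin coupling\\ \hline
Gap criterion \cite{lyb} & $T<T_3\le1/3$ & $|c|(N^2-M^2)\lesssim1$\\
$c>0$, $M\lesssim\sqrt{NT}$ & Eq.~\eqref{range} & $cN\ll1$\\
$c>0$, any $M$ & Eq.~\eqref{range} & $cN\ll\sqrt{T/N}$\\
$c<0$, any $M$ & Eq.~\eqref{range} & $|c|N\ll1/\sqrt T$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof compares the free energies of $\rho$ and $\Phi\rho$. A comparison of
this type underlies local thermodynamic stability \cite{araki}, with a region
of space in the role of $V_\lambda$. It is useful here because $\Phi$ leaves
the spin-independent energy exactly unchanged. The remaining terms are
controlled by the relative entropy to an ideal gas, an idea used for spinless
bosons in Refs.~\cite{dsy,ds}. We use standard properties of entropy
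\cite{ohya}: monotonicity of $D$, the Pinsker and Araki-Lieb inequalities, and
\begin{equation}
\av{Z}_\tau\le D(\tau\|\tau')+\ln\av{e^Z}_{\tau'} .
\label{ent}
\end{equation}

For a one-body operator $b$ we write $\dG(b)=\sum_ib_i$ and
\[
\dG(b)=\dG(PbP)+X(b)+Y(b)+\tr(nb),\quad
X(b)=\dG(PbQ+QbP),\quad Y(b)=\dG(QbQ)-\tr(nb).
\]
The number and the spin of the atoms in $\phi$ are $N_c=\dG(P)=N_0-Y(1)$ and
$\bS_c=\dG(P\bff P)$. The total spin is $\bS=\bS_c+\bS_\perp$ with
$\bS_\perp=Y(\bff)$. Let $\Gamma$ be the $N$-boson Gibbs state of $\dG(h)$,
without a constraint on $S_z$. Put
\[
\Delta=|\lambda_1-\lambda_2-N_0|+\lambda_2-\lambda_3 .
\]

\lead{Lemma 2} Let $\tau$ be an $N$-boson state, and put
$L=D(\tau\|\Gamma)+\ln N$ and $y=T^{3/2}\sqrt L+TL$. For Hermitian $b$ with
$\|b\|\le1$, and for unit vectors $\chi=Q\chi$, the expectations in $\tau$
obey
\begin{equation}
\av{|Y(b)|}+\av\Delta\lesssim y,\qquad
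\av{X(b)^2}+\av{Y(b)^2}\lesssim NTL,\qquad
\av{a^\dagger(\chi)a(\chi)}\lesssim TL .
\end{equation}
The middle bound extends to non-Hermitian $b$, with $X^\dagger X$ and
$Y^\dagger Y$, by splitting $b$ into Hermitian parts.

\lead{Proof} Let $\Gamma_{gc}$ be the grand-canonical ideal-gas state with
occupation $n$ on the Fock space of the $Q$ modes. Denote reduction to these
modes by $\perp$. The state $\Gamma_\perp$ is $\Gamma_{gc}$ restricted to
$N_\perp\le N$, weighted by the number of condensate spin states, and
normalized. The weight lies between $1$ and $(N+2)^2$. By Markov's inequality,
$N_\perp\le N$ has probability at least $\delta/2$ in $\Gamma_{gc}$. Hence
$\Gamma_\perp\le CN^2\Gamma_{gc}$, and $D(\tau_\perp\|\Gamma_{gc})\lesssim L$.

We may take $b=QbQ$ when estimating $Y$. For $|s|\le1/CT$,
Eq.~\eqref{nbounds} gives
\[
\ln\av{e^{sY(b)}}_{\Gamma_{gc}}=-\ln\det[1-n(e^{sb}-1)]-s\tr(nb)
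\lesssim s^2(\tr n+\tr n^2)\lesssim s^2T^3 .
\]
Put $\psi(t)=\min(t^2/T^3,t/T)$. By Chernoff's bound, $e^{\psi(|Y|)/C}$ has a
bounded mean in $\Gamma_{gc}$. Equation \eqref{ent} then gives
$\av{\psi(|Y|)}_\tau\lesssim L$. We have $t\le T^{3/2}\sqrt{\psi(t)}+T\psi(t)$,
and $t^2\lesssim NT\psi(t)$ for $t\le2N$. Since $|Y|\le2N$ on $N$-boson
states, both bounds on $Y$ follow.

In $\Gamma_{gc}$ the number $a^\dagger(\chi)a(\chi)$ is geometrically
distributed with mean $O(T)$, so Eq.~\eqref{ent} bounds it as stated. The
operator $X(b)$ is a sum of three terms $a_\alpha^\dagger a(\chi_\alpha)$ and
their adjoints. Here $a_\alpha$ annihilates an atom in $\phi$, and
$\chi_\alpha=Q\chi_\alpha$ has norm at most $1$. This gives the bound on $X$.

Finally, let $\nu$ be the Young diagram of the atoms in the $Q$ modes, and let
$d=\nu_1-\nu_3$. The observables $\lambda$, $\nu$, and $N_c$ commute. Pieri's
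rule \cite{fulton} gives
$\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\lambda_3\ge\nu_3$. Thus $\lambda_2$,
$\lambda_3$, and $N_\perp/3$ all lie in $[\nu_3,\nu_1]$, and
$\Delta\le4d+|Y(1)|$. On $V_\nu$ we have $|S_{\perp z}|\le d$. The quadratic
Casimir operator shows that the normalized trace of $S_{\perp z}^2$ is
$\frac14[\sum_i(\nu_i-N_\perp/3)^2+2d]\ge d^2/8$. By Schur's lemma, the
average of $|Y(\Omega f_z\Omega^\dagger)|$ over $\Omega\in\mathrm{SU}(3)$ is
therefore at least $d/8$. Hence $\av d\lesssim y$. \hfill$\square$

\lead{Lemma 3} In the sector $S_z=M$,
\begin{equation}
H=\mathrm{const}+\dG(h)+\cV+K+R ,
\label{split}
\end{equation}
where $\cV\ge0$ is SU(3) invariant. For every state $\tau$ of this sector,
\begin{equation}
\beta\av\cV\lesssim v(0)L,\qquad
\beta|\av R|\lesssim\frac{\eta}{\Lambda}J(\tau),\qquad
J(\tau)\equiv\Lambda+D(\tau\|\Gamma)+\beta\av\cE .
\label{Rbound}
\end{equation}

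\lead{Proof} Completing the square shows that the first two terms of
Eq.~\eqref{H} equal $\dG(h)+\cV-\min(c_2,0)N_0\dG(g)$ up to a constant, where
\[
\cV=\frac1{2N}\int\hat v(\bk)\Big|\dG(e^{i\bk\cdot\br})
-\int\varrho\,e^{i\bk\cdot\br}d\br\Big|^2d\bk .
\]
Let $m_\bk=\int\phi^2e^{i\bk\cdot\br}d\br$. The operator inside the modulus is
$(X+Y)(e^{i\bk\cdot\br})-m_\bk Y(1)$, so Lemma 2 gives the bound on $\cV$.

Up to a constant, the spin-dependent interaction is
$W=\frac{c_2}2\int\hat w\,\mathbf F_\bk^\dagger\cdot\mathbf F_\bk\,d\bk$, with
\[
\mathbf F_\bk=\dG(e^{i\bk\cdot\br}\bff)=m_\bk\bS_c+\mathbf Z_\bk,\qquad
\mathbf Z_\bk=(X+Y)(e^{i\bk\cdot\br}\bff).
\]
Expanding the product and using $\bS=\bS_c+\bS_\perp$, we obtain
\begin{equation}
W=\frac c2\bS^2+c_2\operatorname{Re}[\bS_c\cdot X(g\bff)]
+\bS_c\cdot Y\big((c_2g-c)\bff\big)+R_0 .
\label{W}
\end{equation}
Here Re denotes the Hermitian part, and
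$R_0=\frac{c_2}2\int\hat w\,\mathbf Z_\bk^\dagger\cdot\mathbf Z_\bk\,d\bk
-\frac c2\bS_\perp^2$. Lemma 2 gives $|\av{R_0}|\lesssim\gamma TL$. Since
$c=c_2\int\hat w|m_\bk|^2d\bk$ and $\|g\|_\infty\le\int\hat w|m_\bk|d\bk$,
Schwarz's inequality gives
\begin{equation}
|c|\le|c_2|\,\|g\|_\infty\le\sqrt{\gamma|c|/N}\le\gamma/N .
\label{gbound}
\end{equation}

If $c>0$, let $R$ be the last three terms of Eq.~\eqref{W}. By Schwarz's
inequality, Lemma 2, and Eq.~\eqref{gbound},
\[
|\av R|\lesssim\big(\gamma TL\,c\av{\bS_c^2}\big)^{1/2}+\gamma TL,\qquad
c\av{\bS_c^2}\lesssim\av\cE+cM^2+\gamma TL .
\]
Therefore $\beta|\av R|\lesssim\sqrt\gamma\,J+\gamma M\sqrt{L/NT}$. As
$J\ge\Lambda$ and $J\ge L$, this implies Eq.~\eqref{Rbound}.

If $c<0$, then $\bS_c$ is of order $N$ and a cancellation is needed. In the
Cartesian spin basis,
$\bff_{\alpha\beta}\cdot\bff_{\mu\nu}
=\delta_{\alpha\nu}\delta_{\beta\mu}-\delta_{\alpha\mu}\delta_{\beta\nu}$.
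Let $b_\alpha$ annihilate an atom with spin component $\alpha$ in the
unnormalized orbital $Qg\phi$. Put $A=\sum_\alpha a_\alpha a_\alpha$ and
$A'=\sum_\alpha a_\alpha b_\alpha$. Normal ordering gives
\[
\bS_c^2=N_c(N_c+1)-A^\dagger A,\qquad
\operatorname{Re}[\bS_c\cdot X(g\bff)]
=N_c\,\dG(PgQ)-A^\dagger A'+\mathrm{h.c.}
\]
Moreover, $\dG(g)=[\dG(PgQ)+\mathrm{h.c.}]+Y(g-c/c_2)+\mathrm{const}$. The
large terms cancel, and Eq.~\eqref{split} holds with
\begin{align*}
R={}&c_2\big[(N_c-N_0)\dG(PgQ)-A^\dagger A'+\mathrm{h.c.}\big]-N_0Y(c_2g-c)\\
&+\frac c2[S_g(S_g+1)-N_0(N_0+1)]+\bS_c\cdot Y\big((c_2g-c)\bff\big)+R_0 .
\end{align*}
Note that $|S_g-N_0|\le\Delta$, and that the components of $\bS_c$ have norm
at most $N$ and commute with every $Y$. Lemma 2 and Eq.~\eqref{gbound} then
bound the mean of each term by $C\gamma y$, except for $A^\dagger A'$ and its
adjoint. The same facts give
\[
|c|\av{A^\dagger A}=2\av\cE
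+|c|\av{N_c(N_c+1)-S_g(S_g+1)+2\bS_c\cdot\bS_\perp+\bS_\perp^2}
\lesssim\av\cE+\gamma y .
\]
Also $\av{A'^\dagger A'}\lesssim\|g\|_\infty^2NTL$, whence
$|c_2\av{A^\dagger A'}|\lesssim[\gamma TL(\av\cE+\gamma y)]^{1/2}$. Altogether
$\beta|\av R|\lesssim\sqrt\gamma\,J+\gamma\sqrt{TL}$, which again implies
Eq.~\eqref{Rbound}. \hfill$\square$

\lead{Proof of Theorem 2} The map $\Phi$ preserves the mean of every
SU(3)-invariant operator, including $\dG(h)$, $\cV$, and $\ln\Gamma$. There are
at most $(N+1)^3$ diagrams, each of dimension at most $(N+1)^3$. Hence both
$\cS(\tau)$ and $\cS(\Phi\tau)$ are within $C\ln N$ of
$\cS(\bigoplus_\lambda\tau_\lambda)$. By Elliott's rule the lowest eigenvalue
of $\cE$ on $V_\lambda^M$ is at most $2\gamma$, so the variational principle
gives $\av\cE_{\sigma_\lambda}\le2\gamma+2|q|N+3T\ln(N+1)$. It follows that
\begin{equation}
D(\Phi\tau\|\Gamma)\le D(\tau\|\Gamma)+C\ln N,\qquad
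J(\Phi\tau)\le D(\tau\|\Gamma)+C\Lambda .
\label{PhiJ}
\end{equation}

The state $\rho$ minimizes $F(\tau)=\av H_\tau-T\cS(\tau)$ in the sector
$S_z=M$. By Eq.~\eqref{split},
\[
\beta F(\tau)=\mathrm{const}+J(\tau)+\beta\av{\cV+H_B+R}_\tau .
\]
Lemma 2 gives $\av\Delta_\Gamma=o(N)$. Since $N_0-M\ge\delta N/2$, the event
$\lambda_1-\lambda_3\ge M$ has probability at least $1/2$ in $\Gamma$. Let
$\Gamma'$ be $\Gamma$ conditioned on this event, so that
$D(\Gamma'\|\Gamma)\le\ln2$. The trial state $\Phi\Gamma'$ lies in the sector
and has $L\lesssim\ln N$ and $J\lesssim\Lambda$. Now use
$F(\rho)\le F(\Phi\Gamma')$, Lemma 3, $\cV\ge0$, and $\beta\|H_B\|\le\Lambda$
to get
\[
J(\rho)\le C\Lambda+C(\eta/\Lambda)J(\rho).
\]
The quantity $J(\rho)$ is finite because $H-\dG(h)$ is bounded. For small
$\eta_0$ we conclude that $J(\rho)\lesssim\Lambda$. By Eq.~\eqref{PhiJ},
$J(\Phi\rho)\lesssim\Lambda$ as well.

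On each block, $\ln\Phi\rho$ is $-\beta K$ plus an operator on
$\mathcal M_\lambda$. The latter has the same mean in $\rho$ and in
$\Phi\rho$. Therefore
\begin{align}
D(\rho\|\Phi\rho)
&=\cS(\Phi\rho)-\cS(\rho)+\beta\av K_\rho-\beta\av K_{\Phi\rho}
\label{identity}\\
&=\beta[F(\rho)-F(\Phi\rho)]+\beta\av R_{\Phi\rho}-\beta\av R_\rho .\nonumber
\end{align}
The bracket is nonpositive, and the last two terms are $O(\eta)$ by Lemma 3.
Pinsker's inequality gives the trace-norm bound. \hfill$\square$

\lead{Proof of Theorem 3} We first compare each Elliott band with a continuum.
For $t\in[0,1]$, let $S(t)$ run linearly from $M$ to $N_0$ if $c>0$, and from
$N_0$ to $M$ if $c<0$. Put
\begin{equation}
e(t)=\frac{\beta|c|}2\,|S(t)^2-S(0)^2|,\qquad z=\int_0^1e^{-e(t)}dt,\qquad
\bar e=\frac1z\int_0^1e(t)\,e^{-e(t)}dt .
\label{cont}
\end{equation}
For both signs $e(t/2)\le\frac34e(t)$, and hence
$\int_0^1e^{-3e(t)/4}dt\le2z$. In particular $\bar e\lesssim1$. We also have
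$|\ln z|\lesssim\ln N$, since $e(t)\lesssim Nt$.

Let $\varepsilon=1/\ln N$. Call $\lambda$ typical if $\Delta\le\varepsilon N$
and, in addition, $\gamma\Delta^2\le\varepsilon^2NT$ for $c>0$ or
$\gamma\Delta\le\varepsilon T$ for $c<0$. We have shown that
$J(\rho)\lesssim\Lambda$, so Lemma 2 gives
$\av\Delta_\rho\lesssim T^{3/2}\sqrt\Lambda+T\Lambda$. By Markov's inequality,
the atypical diagrams have total probability
$O((N^{-1/6}+\eta)/\varepsilon)=o(1/\ln N)$.

Let $\lambda$ be typical. Each of its bands, restricted to $S\ge M$, is a
progression of step $1$ or $2$ from some $S_-$ to some $S_+$, where
\[
M\le S_-\le\max(M,\Delta)+1,\qquad |S_+-N_0|\le\Delta,\qquad
0\le\lambda_1-\lambda_3-S_+\le\Delta .
\]
Divide $[0,1]$ into equal intervals, one for each level of the band in order
of energy. Let $\tilde S(t)$ and $\tilde e(t)$ be the corresponding values of
$S$ and $\beta\cE$. We claim that
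\begin{equation}
|\tilde e(t)-e(t)|\lesssim\varepsilon\,[1+e(t)] .
\label{profile}
\end{equation}
A change of $O(1)$ in $S$ changes $\beta\cE$ by $O(\gamma/T)=o(\varepsilon)$
and can be ignored.

For $c>0$ we have $\tilde S-S(t)=(S_+-N_0)t+(S_--M)(1-t)+O(1)$. The first
term is $O(\varepsilon)[S(t)-M]$ and changes $e$ by $O(\varepsilon e)$. The
second term is $O(1)$ unless $M<\Delta$. In that case it changes $e$ by at
most $C\beta c[\Delta S(t)+\Delta^2]\lesssim\varepsilon(1+e)$, because
$\beta c\Delta^2\le\varepsilon^2$ and $\beta cS(t)^2\le2e+\varepsilon^2$.

For $c<0$ we have
$\tilde e=\frac12\beta|c|(S_+-\tilde S)(S_++\tilde S)+O(\varepsilon)$. Apart
from shifts of $O(1)$, the two factors equal $N_0-S(t)$ and $N_0+S(t)$ to
relative accuracy $O(\varepsilon)$. This proves Eq.~\eqref{profile}.

By Eq.~\eqref{profile}, the band averages of $e^{-\beta\cE}$ and
$\beta\cE e^{-\beta\cE}$ differ from $z$ and $z\bar e$ by at most
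$C\varepsilon\int_0^1e^{-3e(t)/4}dt\lesssim\varepsilon z$. The same then holds
for the averages over all of $V_\lambda^M$. Thus
\[
\beta\av\cE_{\sigma_\lambda}=\bar e+O(\varepsilon),\qquad
\ln\dim V_\lambda^M-\cS(\sigma_\lambda)=-\ln z-\bar e+O(\varepsilon).
\]
The argument also applies to the single band \eqref{pure} of
$\lfloor N_0\rfloor$ atoms. The right sides are therefore $\beta U$ and
$\ln N_{state}-S_E$, up to $O(\varepsilon)$. For atypical $\lambda$ the left
sides are $O(\ln N)$, so these diagrams contribute $o(1)$. This proves
Eq.~\eqref{thermo} with $\Phi\rho$ in place of $\rho$.

It remains to return to $\rho$. The bounds on $\dim V_\lambda$ and on the
lowest level give $\av{e^{\beta\cE/2}}_{\Phi\rho}\lesssim N^3$. By Jensen's
inequality, $\av{e^{\theta\beta\cE}}_{\Phi\rho}\le2$ for
$\theta=1/(C\ln N)$. Hence $Z=\beta(\cE-\av\cE_{\Phi\rho})$ satisfies
$\ln\av{e^{sZ}}_{\Phi\rho}\lesssim s^2/\theta^2$ for $|s|\le\theta/2$. Apply
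Eq.~\eqref{ent} to $sZ$ with $s=\pm\theta\sqrt\eta/2$. Theorem 2 then gives
\[
\beta\,|\av\cE_\rho-\av\cE_{\Phi\rho}|\lesssim\sqrt\eta\,\ln N\to0 .
\]
Finally, Eq.~\eqref{identity} gives $\cS(\Phi\rho)-\cS(\rho)\to0$.
\hfill$\square$

\medskip
The spin energy can be measured. For $c>0$ we have
$\av\cE=\frac c2(\av{S_x^2+S_y^2}-M)$, which is determined by the transverse
spin noise. For $M=0$ and $T\ll cN^2$, Eq.~\eqref{cont} gives $\bar e\to1/2$.
Under the conditions of Theorem 3 it follows that
\begin{equation}
\av{S_x^2+S_y^2}_\rho=\frac Tc\,[1+o(1)],
\end{equation}
with no explicit dependence on the condensate fraction. For $c<0$ and $M=0$ we
get $\bar e=\kappa(\beta|c|N_0^2/2)$, so the function in Theorem 1 also
describes the full gas.

A magnetic field enters only through $H_B$, since the linear Zeeman energy is
constant at fixed $M$. The operator $H_B$ acts within each multiplet, and it is
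included in $\sigma_\lambda$ without approximation. For $c>0$ and $M=0$,
Theorem 2 allows any $|q|N/T\ll\gamma^{-1/2}$. This covers the scale
$q\sim T/N$ on which the single-mode theory crosses over from a fragmented to a
polar condensate \cite{desarlo}.

The ranges of $v$ and $w$ may also tend to zero. Take Gaussians of fixed
integral and of width $N^{-a}$, with $q=0$, $T\sim N^{1/3}$, and
$|c_2|N^2\sim T$. Then $\eta\lesssim N^{9a/2-1/3}\ln N$. Theorems 2 and 3 thus
hold for $a<2/27$, for both signs of $c$ and all $M$ allowed by
Eq.~\eqref{range}.

To summarize, we have derived the pure-spin description from the many-body
Hamiltonian \eqref{H} with a macroscopic thermal cloud. We have shown the
following.

1) The pure spin-system obeys $U<T$ for $c>0$ and $U<\kappa T\le1.2\,T$ for
$c<0$, for all $N$ and $M$. Both constants are optimal.

2) Decoupling does not require the gap $E_{gap,2}$. At weak spin coupling it
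persists up to any fixed fraction of $T_c(M)$, which exceeds the largest
possible $T_3$ by a factor of order $N^{1/3}$.

3) For $c>0$ and small $M$, the admissible coupling exceeds that of the gap
criterion by a factor $N$, up to logarithms.

4) The $T$-sensitive domain and the domain of maximum entropy survive, with $N$
replaced by $N_0$. The bounds in 1) hold for the spin energy of the full gas up
to $o(T)$.

We close with the limits of these results. Theorems 2 and 3 concern large $N$
and $T\ge\delta$, so they do not describe the frozen domain, and their
constants have not been evaluated. They do not reach the Gross-Pitaevskii
scaling, in which the range of the interaction is $1/N$. The condition
$|c|N\ll\hbar\omega$ is the customary heuristic one for the single-mode
approximation, but we have not proved that the coupling conditions in
Table~\ref{tab} are necessary.

\end{document}
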